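# Exact Limits of Density Ratio Learning from Open-Set Label Shift Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** In open-set label shift, the test sample mixes $K$ known classes with a class absent from training. Density ratio models can make the class proportions learnable even when all classes overlap, but this has been shown only one model at a time. We treat an arbitrary linear space of log density ratios, of finite or infinite dimension. A single integer decides the outcome: the number $\Delta$ of dimensions by which the space falls short of being saturated. The proportions are generically identifiable if $\Delta>K$, locally identifiable if $\Delta=K$, and not identifiable if $\Delta<K$. In the first case we give a root-$N$ estimator and efficient confidence intervals, with the known classes learned nonparametrically and no smoothness assumed of the baseline. We also identify the proportions when there are several novel classes. Finally, we prove that estimation and classification are NP-hard for growing $K$, even in correctly specified models where polynomially many observations suffice.

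## 1 Introduction

### 1.1 Open-Set Label Shift Problem

Let $f_0,\dots,f_K$ be the covariate densities of $K+1$ classes. For each $k<K$ we observe $n_k$ labeled draws from $f_k$. We also observe $m$ unlabeled draws from
$$f_{\rm te}=\sum_{k=0}^K\pi_kf_k,\qquad \pi_k>0. \tag{1}$$
Class $K$ is novel and has no labeled sample. The total sample size is $N$. The goals are inference on the proportions and classification of test points. This is the open-set label shift problem of Garg et al. (2022). The case $K=1$ is positive-unlabeled learning, known in ecology as learning from presence-only data.

### 1.2 Challenges and Related Work

If $f_K$ is unrestricted, part of any known class can be moved into it without changing (1). One line of work prevents this by assuming irreducibility or separation (Blanchard et al., 2010; Scott, 2015; Garg et al., 2022). These assumptions exclude classes whose log density ratios are bounded.

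A second line allows full overlap and restricts the log density ratio. Linear models go back to Lancaster and Imbens (1996) and Qin (1999). Liu et al. (2025) use a fixed finite basis for general $K$, and develop empirical likelihood intervals and an EM algorithm. For $K=1$, Sang et al. (2025) treat additive models and Li et al. (2026) treat block additive models. The latter also show that one additional interaction between blocks can destroy identifiability. In ecology, whether presence-only data determine prevalence has long been disputed (Ward et al., 2009; Phillips and Elith, 2013).

Each of these results is tied to its own model, and three questions remain. Which restrictions identify the proportions? Is root-$N$ inference possible when the known classes are learned nonparametrically, as Liu et al. (2025) propose in their discussion? Can a good estimator be computed, given that EM is only guaranteed not to decrease the likelihood?

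### 1.3 Our Contributions and Overview

1. We find the exact threshold for generic identifiability, for every linear space of log density ratios, every baseline and every $K$ (Theorem 1).
2. We give a dimension count that identifies the proportions in the presence of several novel classes (Theorem 2).
3. We construct a root-$N$, semiparametrically efficient estimator by convex programming over a $K$-dimensional grid (Theorem 3).
4. We prove that exponential dependence on $K$ is unavoidable under a standard complexity hypothesis (Theorem 4).

Several ideas are borrowed. Generic identifiability is used in the spirit of Allman et al. (2009). The proofs of Theorems 1 and 2 adapt the tangent space argument behind the trisecant lemma of algebraic geometry (see Chiantini and Ciliberto, 2002). In infinite dimension its dimension count is unavailable, and we replace it by an index argument. Our estimator combines the unbiased loss idea for known proportions (Steinberg and Cardell, 1992), the prospective view of case-control sampling (Prentice and Pyke, 1979), and minimax linear weighting (Armstrong et al., 2020; Hirshberg and Wager, 2021).

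Section 2 treats identifiability, Section 3 estimation, and Section 4 classification and computation. Section 5 discusses limitations. All proofs are in the Appendix.

## 2 Identifiability under a General Density Ratio Model

Densities are taken with respect to an arbitrary probability measure $\nu$ on a Euclidean space, and each $\log f_k$ is bounded. Let $\mathcal G\subset L^\infty(\nu)$ be a linear space containing the constants and every bounded $L^1(\nu)$-limit of its elements. Any linear model can be closed in this way, and a finite-dimensional one is unchanged. Our model is
$$\log(f_K/f_0)\in\mathcal G. \tag{2}$$
The density ratio model (DRM) of Liu et al. (2025) takes $\mathcal G=\operatorname{span}\{1,\phi_1,\dots,\phi_q\}$ and imposes (2) on every class.

Let $\Sigma$ be the completed $\sigma$-field generated by $\mathcal G$. Define the *deficiency*
$$\Delta=\dim\{L^\infty(\Sigma)/\mathcal G\}\in\{0,1,\dots,\infty\}.$$
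Thus $\Delta=0$ means that the model is saturated: it contains every bounded function of the features it uses. We write $H$ for the set of square-integrable $L^1$-limits of elements of $\mathcal G$.

Put $t=f_K/f_0$ and $V=\operatorname{span}\{f_k/f_0:k<K\}$. Two properties matter.

- **(I)** If $v\in V$ and $t+v=e^h$ for some $h\in\mathcal G$, then $v=0$.
- **(R)** The functions $f_0/f_K,\dots,f_{K-1}/f_K$ are linearly independent modulo $\mathcal G$.

Together they identify $\pi$ and $f_K$. Indeed, a second representation of (1) gives $t+v=\pi_K'f_K'/(\pi_Kf_0)$ with $v=\sum_{k<K}(\pi_k-\pi_k')f_k/(\pi_Kf_0)$. The case $\pi_K'=0$ contradicts (R). Otherwise (I) gives $v=0$, and (R) gives $\pi'=\pi$.

To define genericity, write
$$f_k\propto t_k:=\omega_ke^{g_k},\qquad k=0,\dots,K, \tag{3}$$
where $\omega_0=\omega_K=1$ and the other *carriers* $\omega_k$ are arbitrary functions with bounded logarithms. The DRM has all carriers equal to one. The parameter $\theta=(g_0,\dots,g_K)$ ranges over $\mathcal B^{K+1}$. Here $\mathcal B$ is any separable Banach space that is continuously embedded in $L^\infty$, contains the constants, and is an $L^1$-dense subspace of $\mathcal G$.

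A set is *negligible* if it is meagre and is null for every Gaussian measure with full support. A property is *generic* if it holds off a negligible set.

**Theorem 1.** *Fix $\nu$, $\mathcal G$ and the carriers.*

*(i) If $\Delta>K$, then (I) and (R) hold generically. Hence the proportions and the novel density are generically identifiable.*

*(ii) If $\Delta=K$, then (R) holds generically, and the true proportions are isolated among those compatible with the observed distributions.*

*(iii) If $\Delta<K$ and the carriers equal one, then generically the compatible proportions contain a manifold of dimension $K-\Delta$ through the true value.*

The strict inequality in (i) is necessary. Appendix A.4 gives a model with $\Delta=K$ in which identifiability fails on an open set.

**Corollary 1.** *Consider the DRM with $1,\phi_1,\dots,\phi_q$ linearly independent and possibly unbounded. The proportions are identifiable for almost all slopes if $\phi(X)$ has at least $q+K+2$ support points. They are unidentifiable for almost all slopes if it has at most $q+K$.*

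In particular, Lemma 1 of Liu et al. (2025) needs a support condition. Its hypotheses allow $K=1$ with a binary $\phi$, and then $\Delta=0$.

For an infinite-dimensional example, let $\nu$ have a density on $[0,1]^p$ bounded away from zero and infinity. Let $\mathcal G$ consist of the sums $\sum_{A\in\mathcal A}h_A(x_A)$ of bounded functions, where $\mathcal A$ is a family of proper subsets covering $\{1,\dots,p\}$. We call this a *hierarchical model*. Every product $\prod_j\psi_j(x_j)$ of bounded centered functions is Lebesgue-orthogonal to $\mathcal G$, so $\Delta=\infty$.

Omitting the single interaction of order $p$ is therefore enough, for any $K$. This covers additive and block additive models, all pairwise interactions when $p\ge3$, and Markov random fields with one missing edge. For any fixed structure of this kind, the failures caused by interactions are confined to a negligible set.

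The novel part may also consist of several classes.

**Theorem 2.** *Let $\mathcal B$ consist of continuous functions on the support of $\nu$. Let $f_k\propto e^{g_k}$ for $k<K$, and*
$$f_{\rm te}\propto\sum_{k<K}a_ke^{g_k}+\sum_{j=K}^{K+M-1}e^{g_j}.$$
*Suppose $\mathcal B$ separates the points of a finite set $S$ with $|S|>M\dim(\mathcal B|_S)+K$. Then, for generic $(g_0,\dots,g_{K+M-1})$, all representations with at most $M$ novel classes, having log ratios in $\mathcal B$, give the same $\pi_0,\dots,\pi_{K-1}$.*

For a hierarchical model, a grid with $\ell^p$ points has $\dim(\mathcal B|_S)\le|\mathcal A|\ell^{p-1}$. The condition then holds for all $K$ and $M$. The individual novel classes need not be identifiable.

## 3 Estimation by Profiling and Balancing

### 3.1 A Conditional Moment Model

**Assumption 1.** The fractions $c_k=n_k/N$, $k<K$, and $c_K=m/N$ are fixed positive constants.

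Draw $\lfloor N-N^{2/3}\rfloor$ independent labels $S_i$ with $\Pr(S_i=s)=c_s$. Pair each with the next unused observation $X_i$ from sample $s$, where $s=K$ denotes the test sample. With probability tending to one no sample runs out, so we may treat the pairs as i.i.d. From now on, norms refer to the law $P$ of $X$.

Put $Z_s=I(S=s)$, $Z=(Z_0,\dots,Z_{K-1})^\top$, $p_s=\Pr(S=s\mid X)$ and $r=(p_0,\dots,p_{K-1})^\top/p_0$. Then (1) and (2) become
$$\frac{p_K}{p_0}=a^\top r+e^g,\qquad a_k=\frac{c_K\pi_k}{c_k},\qquad g=\log\frac{c_K\pi_Kf_K}{c_0f_0}\in\mathcal G. \tag{4}$$
Define
$$\xi=\frac{Z_K-a^\top Z-e^gZ_0}{p_0e^g},\qquad \sigma^2=\mathbb E(\xi^2\mid X),\qquad D=e^{-g}r.$$
We have $\mathbb E(\xi\mid X)=0$, and $\sigma^2$ is bounded away from zero and infinity.

**Assumption 2.** (i) The function $g$ lies in a known convex, symmetric, uniformly closed class $\mathcal F\subset\mathcal G$. The sup-norm $\epsilon$-entropy of $\mathcal F$ is $O(\epsilon^{-\alpha})$ for some $0<\alpha<2$. (ii) From $N_0$ observations, some learner returns $\hat r$ with $\hat r_0=1$, bounded logarithms, and $\|\hat r-r\|_2=O_p(N_0^{-\beta})$ for some $\beta>1/4$.

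Part (i) holds for bounded finite bases, and for Hölder balls in hierarchical models when the smoothness exceeds $\max_A|A|/2$. The learner in (ii) is arbitrary. If the known log ratios also lie in $\mathcal F$, logistic regression over $\mathcal F$ will do.

### 3.2 Algorithm

Reserve two pilot subsamples of size $N_0=\lfloor N/\log N\rfloor$. Let $\mathbb P$ denote the average over the remaining $N_1\sim N$ pairs.

**Step 1.** Compute $\hat r$ on the first pilot subsample. For each $a'$ in a $1/N$-net of $\{a'\ge0:\sum_kc_ka_k'\le c_K\}$, let $\hat g_{a'}$ minimize over $f\in\mathcal F$ the average on that subsample of
$$Z_0e^{f(X)}-(Z_K-a'^\top Z)f(X).$$

**Step 2.** Through (4), each triple $(\hat r,a',\hat g_{a'})$ determines probabilities $p_0,\dots,p_K$. Select the value $\hat a$ whose $p_K$ predicts $Z_K$ with least squared error on the second pilot subsample. Put $\hat g=\hat g_{\hat a}$, and form the plug-in versions $\hat\xi,\hat\sigma^2,\hat D$.

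**Step 3.** Choose weights $\hat\gamma_1,\dots,\hat\gamma_{N_1}\in\mathbb R^K$ to minimize
$$J(\gamma)=\mathbb P(\hat\sigma^2|\gamma|^2)+N_1\sup_{f\in\mathcal F}|\mathbb P(\gamma f)|^2$$
subject to $\mathbb P(\gamma\hat D^\top)=I_K$ and $\max_i|\gamma_i|\le\log N$.

**Step 4.** Set $\tilde a=\hat a+\mathbb P\{\hat\gamma(\hat g+\hat\xi)\}$ and $\tilde\pi_k=\tilde a_k\,\mathbb PZ_k/\mathbb PZ_K$ for $k<K$.

The programs in Steps 1 and 3 are convex, and there are $O(N^K)$ of them. No starting value is required.

### 3.3 Asymptotic Properties

Write $\pi=(\pi_0,\dots,\pi_{K-1})^\top$. Let $D^\perp$ be the residual of $D$ after projection onto $H$ in $L^2(\sigma^{-2}P)$. Put
$$\mathcal I=\mathbb E(\sigma^{-2}D^\perp D^{\perp\top}),\qquad C=\operatorname{diag}(c_k/c_K),\qquad \Gamma=\operatorname{diag}(\pi_k^2/c_k)+\pi\pi^\top/c_K.$$
Property (R) makes $\mathcal I$ nonsingular.

**Theorem 3.** *Suppose (I), (R) and Assumptions 1–2 hold.*

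*(i) $\tilde\pi-\pi=O_p(N^{-1/2})$.*

*(ii) If the span of $\mathcal F$ is $L^2$-dense in $H$, then*
$$\sqrt N(\tilde\pi-\pi)\overset{d}{\longrightarrow}N(0,\Omega),\qquad \Omega=C\mathcal I^{-1}C-\Gamma.$$
*The matrix $\Omega$ is positive definite, and is the semiparametric efficiency bound for model (2) with unrestricted known classes. Moreover, $\mathbb P(\hat\sigma^2\hat\gamma\hat\gamma^\top)\to\mathcal I^{-1}$ in probability.*

The density condition in (ii) holds for finite bases and for the hierarchical models above. Part (ii) gives Wald intervals for every proportion, including $\pi_K=1-\sum_{k<K}\pi_k$. Neither the baseline nor the projection $D-D^\perp$ has to be smooth.

## 4 Classification and Its Computational Limits

The test posteriors are proportional to $(a_0r_0,\dots,a_{K-1}r_{K-1},e^g)$. Insert the estimates from Step 2 and choose the label with the least estimated cost. Let $\delta_N=N_0^{-\min\{\beta,1/(2+\alpha)\}}$.

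**Corollary 2.** *Under (I), (R) and Assumptions 1–2, this classifier has excess risk $O_p(\delta_N)$ for any fixed misclassification costs.*

The grid in Step 1 grows exponentially with $K$. To show that this is inherent, we restrict attention to statistically easy problems. For $K\ge2$, let $\mathcal P(K,A)$ be the set of correctly specified DRMs with the following properties.

- The sample space has at most $K^A$ points, and the basis is given as a table of integers bounded by $K^A$.
- All class proportions and all class-conditional cell probabilities are at least $K^{-A}$.
- If another DRM with the same basis has each observable distribution within total variation distance $\delta$, then its proportions are within $K^A\delta$ in $\ell_1$.

An algorithm receives the basis and may draw observations at unit cost. It *succeeds* if, with probability at least $2/3$, it estimates $\pi_K$ within $1/10$. We also count as success returning a classifier with excess misclassification probability at most $1/10$, whose evaluation time is included in the running time.

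**Theorem 4.** *There is an absolute constant $A$ such that the following hold on $\mathcal P(K,A)$, for either task.*

*(i) Some algorithm succeeds with $K^{O(1)}$ observations in time $K^{O(K)}$.*

*(ii) No randomized polynomial-time algorithm succeeds unless $\mathrm{NP}=\mathrm{RP}$.*

*(iii) No algorithm succeeds in time $2^{o(K)}$ unless 3-SAT on $n$ variables has a randomized $2^{o(n)}$-time algorithm.*

The lower bounds place no restriction on the form of the classifier. They apply to EM with restarts and to every other method.

## 5 Discussion

Under a linear model for the log density ratio, the only generic obstacle to identification is near-saturation. The number of known classes sets both the deficiency that is needed and the cost of computation.

The results have limits. Theorem 1 excludes a negligible set without listing it, so it complements the explicit conditions of Sang et al. (2025) and Li et al. (2026). Theorem 3 is pointwise and assumes bounded log ratios. Its intervals can be poor near parameters where (I) or (R) fails. For several novel classes we prove identifiability only. Theorem 4 is a worst-case result, and particular baselines may admit fast algorithms.

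## Appendix: Proofs

### A.1 Proof of Theorem 1 and Corollary 1

The space $H$ is closed in $L^2(\nu)$ and satisfies $H\cap L^\infty=\mathcal G$. Its codimension in $L^2(\Sigma)$ is $\Delta$, because bounded functions are dense there. Let $\Pi^\perp$ be the orthogonal projection onto $H^\perp$.

**Lemma 1.** *Let $B$ be a separable Banach space and $F$ a $C^1$ map from an open subset of $B\times\mathbb R^j$ to a Hilbert space. The set of $\theta$ for which some $b$ satisfies $F(\theta,b)=0$ and $\operatorname{rank}DF(\theta,b)>j$ is negligible. So is the zero set of a nonzero real-analytic function on $B$.*

*Proof.* Fix a Gaussian measure with full support. Its Cameron–Martin space is dense. Near a point $(\theta,b)$ as above, we can therefore choose a finite-dimensional subspace $L$ of that space, and a linear image $F_1$ of $F$ in $\mathbb R^{j+1}$, such that $DF_1$ maps $L\times\mathbb R^j$ onto $\mathbb R^{j+1}$ throughout a product of closed balls.

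In each slice $(\theta'+L)\times\mathbb R^j$, the zeros of $F_1$ in this neighborhood lie in a manifold of dimension $\dim L-1$. The projection to $B$ of all these zeros is thus a closed set meeting each translate of $L$ in a Lebesgue-null set. It is nowhere dense. It is also null, since the Gaussian conditional laws on translates of $L$ have densities. Countably many neighborhoods suffice.

For the last claim, each zero is a regular zero of the function or of one of its iterated derivatives along a fixed countable dense set of directions. Apply the first claim with $j=0$. ∎

**Lemma 2.** *Let $\log\omega$ be bounded and let $E$ be a finite-dimensional space of bounded functions.*

*(a) If $\dim E<\Delta$, some $g\in\mathcal B$ has $\omega e^g\notin H+E$.*

*(b) If $\dim E+1<\Delta$, some $g,h\in\mathcal B$ make $\omega e^g$ and $h\omega e^g$ linearly independent modulo $H+E$.*

*Proof.* Suppose $\psi\in L^2(\Sigma)$ is orthogonal to every $e^g$, $g\in\mathcal B$. By uniqueness of Laplace transforms, its conditional expectation given any finite subset of $\mathcal B$ is zero. Since $\mathcal B$ generates $\Sigma$, we get $\psi=0$. So these exponentials span a dense subspace of $L^2(\Sigma)$.

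If (a) failed, the closed space $H+E$ would contain $\omega L^2(\Sigma)$. Conditioning on $\Sigma$ would give
$$L^2(\Sigma)=\mathbb E(\omega\mid\Sigma)L^2(\Sigma)\subset H+\mathbb E(E\mid\Sigma),$$
so $\Delta\le\dim E$, a contradiction.

For (b), apply (a) twice to obtain $\omega e^{g}$ and $\omega e^{g'}$ independent modulo $H+E$. Consider the analytic curve $s\mapsto\omega e^{g+s(g'-g)}$ in $L^2/(H+E)$. If its value and derivative were always dependent, it would stay in one line near $s=0$, and hence for all $s$. This is false at $s=1$. ∎

*Proof of Theorem 1(i).* Fix $k<K$ and temporarily take $g_K=0$. Choose $g_j$ for $j<K$, $j\ne k$, successively by Lemma 2(a). Then choose $g_k$ and $h_k$ by Lemma 2(b). This gives a $\theta$ at which
$$t_0,\dots,t_{K-1},\,h_kt_k\quad\text{are linearly independent modulo }t_KH. \tag{5}$$
Divide these functions by $t_K$ and apply $\Pi^\perp$. The resulting Gram determinant is analytic in $\theta$ and not identically zero. By Lemma 1, (5) holds generically for all $k$ at once. This includes (R).

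On the open set where $u=t_K+\sum_{j<K}b_jt_j$ is bounded away from zero, define
$$F(\theta,b)=\Pi^\perp\log u.$$
If (I) fails, then $F(\theta,b)=0$ for some $b\ne0$. By Lemma 1, it suffices to show that $\operatorname{rank}DF>K$ whenever (5) holds and $b\neq0$.

Choose $k$ with $b_k\ne0$. The range of $DF$ contains $\Pi^\perp(U_0/u)$, where
$$U_0=t_K\mathcal B+t_k\mathcal B+\operatorname{span}\{t_0,\dots,t_{K-1}\}.$$
Suppose the rank is at most $K$. Then $U_0\subset U:=uH+E$ for a space $E\subset U_0$ of dimension at most $K$. The sum of a closed space and a finite-dimensional space is closed. Taking $L^1$-closures and intersecting with $L^2$ therefore gives $t_KH\subset U$.

Now let $w$ be any positive function with bounded logarithm. Multiplication by $w$, compressed to $H$, is bounded below by a positive multiple of the identity and is thus invertible. Hence $L^2=wH\oplus H^\perp$. Applying this with $w=t_K$ and with $w=u$ gives
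$$\dim(U/t_KH)=\dim(U\cap H^\perp)=\dim(U/uH)\le K.$$
This contradicts (5).

*Proof of (ii) and (iii).* If $\Delta=K$, Lemmas 1 and 2(a) give (R) generically. Then $\partial_bF(\theta,0)$ is injective, so $b=0$ is an isolated zero.

If $\Delta<K$ and the carriers equal one, $F$ takes values in a space of dimension $\Delta$. The same lemmas make $\partial_bF(\theta,0)$ generically surjective onto it. The zeros near $b=0$ then form a manifold of dimension $K-\Delta$. Write $f_{\rm te}=\lambda(\sum_{k<K}a_kt_k+t_K)$ with $a_k>0$. Each small zero gives another valid representation,
$$f_{\rm te}=\lambda\Big\{\sum_{k<K}(a_k-b_k)t_k+u\Big\}.\qquad∎$$

*Proof of Corollary 1.* For bounded $\phi$, the deficiency is the number of support points minus $q+1$. Properties (I) and (R) depend on $\theta$ only through the slopes relative to class 0, so Theorem 1 applies. For unbounded $\phi$, restrict to $\{|\phi|\le R\}$, with $R$ so large that the restricted basis is independent and has at least $q+K+2$ support points. Any competing representation restricts to this set, where (I) and (R) force equal proportions. ∎

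### A.2 Proof of Theorem 2

We use o-minimality of the real exponential field (Wilkie, 1996) through three consequences (van den Dries, 1998). A definable set with empty interior has Lebesgue-null closure. Definable relations admit definable selections. A definable map on an open set is $C^1$ on a dense open subset.

Restrict all functions to $S$ and write $t_j=e^{g_j}$. Put $y=\sum_{j\ge K}t_j$, $T=\sum_{j\ge K}t_j\mathcal B$ and $W=\operatorname{span}\{t_k:k<K\}$. Let $d$ be the maximum of $\dim T$, so that $|S|-d>K$.

The exponentials span $\mathbb R^S$, since $\mathcal B$ separates points. The argument of Lemma 2 and (5), with $T$ in place of $H$, shows that off a proper analytic subset
$$\dim T=d,\qquad W\cap T=0,\qquad \dim(T+W+t_k\mathcal B)>d+K\quad(k<K). \tag{6}$$
Since $y\in T$, a representation with no novel class is excluded. By splitting classes, we may assume that any other competitor has exactly $M$ novel classes.

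Consider the definable set of $\theta$ for which
$$y+\sum_{k<K}b_kt_k=\sum_{j=1}^Me^{g_j'}$$
has a solution with $b\ne0$. Suppose it has interior. Then on some open set (6) holds, $b$ and $g'$ are $C^1$ functions of $\theta$, and one fixed $b_k$ is nonzero. Differentiating in the novel log ratios and in $g_k$ gives
$$T+W+t_k\mathcal B\subset W+\sum_je^{g_j'}\mathcal B.$$
The right side has dimension at most $d+K$, contradicting (6).

The exceptional set therefore has null, nowhere dense closure. Restriction to $S$ is a continuous linear surjection, so the preimage in $\mathcal B^{K+M}$ is negligible. ∎

### A.3 Proof of Theorem 3 and Corollary 2

We use two facts about bounded classes satisfying the entropy condition (van der Vaart and Wellner, 1996, Theorems 2.5.6 and 3.2.5, Lemma 3.4.2). First, they are Donsker. Second, consider a Lipschitz loss whose excess risk is at least a constant times the squared $L^2$ distance. Then an empirical minimizer from $n$ observations, accurate to $O(1/n)$, converges at rate $n^{-1/(2+\alpha)}$.

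**Stability.** There is $c>0$ such that, for all admissible $a'$ and all $f\in\mathcal F$,
$$\|(a'-a)^\top r+e^f-e^g\|_2\ge c|a'-a|. \tag{7}$$
Otherwise take a sequence along which the ratio tends to zero and $b_n=a-a_n'\to b$.

If $b\ne0$, then $e^{f_n}\to e^g+b^\top r$ in $L^2$. The $f_n$ are uniformly bounded, so $\log(e^g+b^\top r)\in\mathcal G$. This contradicts (I), since $b^\top r\neq0$ by (R).

If $b=0$, then $f_n-g=b_n^\top D+o(|b_n|)$ in $L^2$. A limit point $v$ of $b_n/|b_n|$ satisfies $v^\top D\in\mathcal G$, contradicting (R).

**Pilot rate.** At $a'=a$, the loss in Step 1 has excess risk
$$\mathbb E[p_0\{e^f-e^g-e^g(f-g)\}]\ge c\|f-g\|_2^2.$$
Moving to the nearest grid point changes the loss uniformly by $O(1/N)$. That candidate therefore estimates $p_K$ with error $O_p(\delta_N)$.

By Bernstein's inequality and a union bound, selection among $O(N^K)$ bounded candidates costs a constant factor plus $O_p(\log N/N_0)$ in squared error. Hence the selected candidate also has error $O_p(\delta_N)$. By (7), the bounded function
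$$\eta=|\hat a-a|+|\hat r-r|+|\hat g-g|$$
satisfies $\|\eta\|_2=O_p(\delta_N)$. The posterior errors are $O(\eta)$, and the excess risk is at most a constant times their expectation. This proves Corollary 2.

**Expansion.** Condition on the pilots and put $Y=\hat g+\hat\xi$. By (4),
$$\mathbb E(Y\mid X)=\hat g+\frac{p_0}{\hat p_0}\left\{(a-\hat a)^\top re^{-\hat g}+e^{g-\hat g}-1\right\}=g+(a-\hat a)^\top\hat D+O(\eta^2).$$
The constraints in Step 3, together with $\delta_N^2\log N=o(N^{-1/2})$, give
$$\tilde a-a=\mathbb P[\hat\gamma\{Y-\mathbb E(Y\mid X)\}]+\mathbb P(\hat\gamma g)+o_p(N^{-1/2}). \tag{8}$$

**Upper bound on $J$.** Let $\gamma^*=\mathcal I^{-1}D^\perp/\sigma^2$ and $v^*=\operatorname{tr}\mathcal I^{-1}$. Then $\gamma^*$ is orthogonal to $H$ in $L^2(P)$, $\mathbb E(\gamma^*D^\top)=I_K$, and $\mathbb E(\sigma^2|\gamma^*|^2)=v^*$.

By the Hahn–Banach theorem in $L^1$, a square-integrable function orthogonal to all bounded annihilators of $\mathcal G$ lies in $H$. Bounded annihilators are therefore dense in $H^\perp$. Fix $\tau>0$ and choose a bounded $\mu$, orthogonal to $H$, with $\|\mu-\gamma^*\|_2\le\tau$.

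For each coordinate $\mu_l$, the minimax theorem gives
$$\min_{\max_i|d_i|\le\tau}\ \max_{f\in\mathcal F}\mathbb P\{(\mu_l+d)f\}=\max_{f\in\mathcal F}\{\mathbb P(\mu_lf)-\tau\mathbb P|f|\}.$$
The right side is $o_p(N^{-1/2})$. Indeed, for any $\epsilon>0$, the functions with $\mathbb E|f|\ge\epsilon$ all give negative values with probability tending to one. For the others, $\mathbb E(\mu_lf)=0$ and $\|\mu_lf\|_2^2=O(\epsilon)$, so asymptotic equicontinuity applies as $\epsilon\downarrow0$.

Since $\mathcal F$ is symmetric, we obtain bounded weights $\mu+d$ whose imbalance over $\mathcal F$ is $o_p(N^{-1/2})$. They satisfy $\mathbb P\{(\mu+d)\hat D^\top\}=I_K+O(\tau)+o_p(1)$. Multiplying by the inverse of this matrix makes them feasible. Letting $\tau\downarrow0$ yields
$$J(\hat\gamma)\le v^*+o_p(1). \tag{9}$$
The weights depend only on the pilots and the covariates. The conditional variance of the first term in (8) is thus $O_p(1/N)$, and the second term is $O_p(N^{-1/2})$. This proves (i).

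**Convergence of the weights.** By (9), $\mathbb P|\hat\gamma|^2=O_p(1)$, and $\mathbb P(\hat\gamma h)\to0$ for each $h$ in the span of $\mathcal F$. Under the density condition, Cauchy–Schwarz extends this to each $h\in H$. Hence $\mathbb P(\hat\gamma D^{\perp\top})\to I_K$.

Dominated convergence gives $\|(\hat\sigma^2-\sigma^2)\gamma^*\|_2\to0$ in probability. Therefore $\mathbb P(\hat\sigma^2\hat\gamma^\top\gamma^*)$ and $\mathbb P(\hat\sigma^2|\gamma^*|^2)$ both tend to $v^*$. Expanding the square,
$$\mathbb P(\hat\sigma^2|\hat\gamma-\gamma^*|^2)+N_1\sup_{f\in\mathcal F}|\mathbb P(\hat\gamma f)|^2=J(\hat\gamma)-v^*+o_p(1)=o_p(1).$$
This proves consistency of the variance estimator.

Also, $Y-\mathbb E(Y\mid X)-\xi$ is conditionally centered and is $O(\eta)$. A conditional variance calculation in (8) now gives $\tilde a-a=\mathbb P(\gamma^*\xi)+o_p(N^{-1/2})$. By the delta method, $\tilde\pi$ has influence function
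$$\zeta=C\gamma^*\xi+\psi,\qquad \psi_k=\pi_k(Z_k/c_k-Z_K/c_K).$$

**Variance and efficiency.** Direct calculation gives
$$\mathbb E(\xi Z_k\mid X)=-a_kD_k-I(k=0),\qquad \mathbb E(\xi Z_K\mid X)=a^\top D+1. \tag{10}$$
Thus $\operatorname{Cov}(C\gamma^*\xi,\psi)=-\Gamma$. Since $\operatorname{Var}\psi=\Gamma$, we get $\operatorname{Var}\zeta=\Omega$. The coordinates $\mathbb E(\zeta_k\mid X)$ are $\pi_k(f_k-f_{\rm te})$ divided by the density of $X$. They are linearly independent by (R), so $\Omega$ is positive definite.

Finally, let $P$, $r$, $a$ and $g\in\mathcal G$ vary freely. Differentiating $\mathbb E(\xi\mid X)=0$ shows that the tangent space consists of the centered scores $s$ with
$$\mathbb E(\xi s\mid X)=\dot a^\top D+\dot g,\qquad \dot a\in\mathbb R^K,\ \dot g\in H.$$
For such a score, $\mathbb E(\gamma^*\xi s)=\dot a$. Hence $\zeta$ is a gradient of $\pi$. By (10) and the formula for $\gamma^*$, it belongs to the tangent space, so it is the efficient influence function. The sample counts are ancillary for the class densities and $\pi$, so the bound is the same for fixed sample sizes. ∎

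### A.4 Proof of Theorem 4

**Part (i).** Let $\tau$ be a sufficiently small inverse polynomial in $K$. Polynomially many observations estimate all observable cell probabilities to relative error $\tau$.

For each $\pi'$ in a grid of mesh $\tau$, check that the estimated residual $\hat f_{\rm te}-\sum_{k<K}\pi_k'\hat f_k$ has mass at least $K^{-2A}/2$ in every cell. By linear programming, check also that its log ratio to $\hat f_0$ is within $\operatorname{poly}(K)\tau$ of $\mathcal G$ in sup norm.

The grid point nearest the truth passes. Any point that passes is close to the proportions of a DRM whose observable laws are within $\operatorname{poly}(K)\tau$ of the truth. The stability property of $\mathcal P(K,A)$ then makes both the proportions and the plug-in classifier accurate.

**Encoding a circuit.** Take a circuit of NAND and NOT gates with exactly one satisfying input. Let $y_1,\dots,y_L$ be its wires. We describe it by constraints
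$$\sum_{k\in C_j}y_k\in\{e_j,e_j+1\},\qquad |C_j|\le3,\quad e_j\in\{0,1\}.$$

- Each wire has the *Boolean constraint* $y_k\in\{0,1\}$.
- A gate $z=\mathrm{NAND}(y,y')$ requires $y+z$, $y'+z$ and $y+y'+z$ to lie in $\{1,2\}$.
- A gate $z=\mathrm{NOT}(y)$ requires $y+z$ to lie in both $\{0,1\}$ and $\{1,2\}$.
- The output wire lies in $\{1,2\}$.
- One *empty constraint* has $C_j=\emptyset$ and $e_j=0$.

There are $J=O(L)$ constraints, and they have exactly one solution $y$.

**The instance.** The sample space consists of pairs $(j,x)$ with $j\le J$ and $x\in\{0,1,2\}$. Let $\mathcal G$ be the functions that are affine in $x$ for each $j$, so $\Delta=J$. Put $K=L+1$ and $\Lambda=C_0J$ for a large constant $C_0$.

Fix a wire $i$. Let $\nu(j,x)$ be proportional to $\Lambda$ when $j$ is the empty constraint or the Boolean constraint of $i$, and to $1$ otherwise. With $\beta_j=e_j+|C_j|/2$, set $f_k\propto t_k$ and $f_{\rm te}\propto\rho$, where
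$$t_0=1,\qquad t_k(j,x)=\Lambda^{xI(k\in C_j)},\qquad \rho(j,x)=2L+\Lambda^x+\beta_j(\Lambda^x-1).$$
These distributions can be sampled in polynomial time without knowing $y$.

For coefficients $a_0,\dots,a_L$, put $s=2L-\sum_ka_k$ and $z_j=1+\beta_j-\sum_{k\in C_j}a_k$. The residual $u=\rho-\sum_ka_kt_k$ equals $1+s+z_j(\Lambda^x-1)$, and
$$u(j,0)u(j,2)-u(j,1)^2=z_j(1+s-z_j)(\Lambda-1)^2. \tag{11}$$
A positive residual has logarithm in $\mathcal G$ exactly when (11) vanishes for all $j$.

The empty constraint has $z_j=1$ and forces $s=0$. Every other constraint then forces $z_j\in\{0,1\}$. This says that the vector $(a_k-1/2)_{k\ge1}$ satisfies all the constraints. The unique representation is therefore
$$a_k=y_k+1/2\ \ (k\ge1),\qquad a_0=2L-\sum_{k\ge1}a_k\ge L/2,\qquad u=\Lambda^{z_jx}.$$

All proportions and cell probabilities are at least inverse polynomial in $K$. Suppose another DRM has observable laws within $\delta$, where $\delta$ is below a suitable inverse polynomial. Its coefficients make (11) at most $\operatorname{poly}(K)\delta$ in absolute value. Thus $s$ is within $\operatorname{poly}(K)\delta$ of zero, and each $z_j$ is that close to $\{0,1\}$.

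Rounding $(a_k-1/2)$ then gives a solution of the constraints, which must be $y$. This proves stability for small $\delta$. For larger $\delta$ it is trivial after increasing $A$. The instance therefore lies in $\mathcal P(K,A)$.

**Recovering the solution.** Up to $O(1/C_0)$, the test distribution sits on the two points with $x=2$ in the heavily weighted constraints. The point of the empty constraint carries novel mass $2/5$. At the other point the masses are as follows.

| | Novel class | Class $i$ |
|---|---|---|
| $y_i=0$ | $2/5$ | $1/5$ |
| $y_i=1$ | $0$ | $3/5$ |

Hence $\pi_K$ is close to $4/5$ if $y_i=0$, and close to $2/5$ if $y_i=1$. An estimate within $1/10$ reveals $y_i$. So does a classifier with excess risk at most $1/10$, through its label at the second point. Repeating and taking majorities for each $i$ recovers $y$.

A randomized polynomial-time algorithm for solving uniquely satisfiable circuits implies $\mathrm{NP}=\mathrm{RP}$ (Valiant and Vazirani, 1986). This proves (ii).

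For (iii), a randomized subexponential algorithm for uniquely satisfiable 3-CNF formulas yields one for all 3-CNF formulas (Calabro et al., 2008). For every $\epsilon>0$, sparsification writes a 3-CNF on $n$ variables, in time $2^{\epsilon n}\operatorname{poly}(n)$, as a disjunction of $2^{\epsilon n}$ formulas with $O_\epsilon(n)$ clauses (Impagliazzo et al., 2001). Uniqueness passes to each satisfiable disjunct, and its circuit has $L=O_\epsilon(n)$ wires. Run the reduction on every disjunct with a time cutoff, and check the proposed solutions. A running time of $2^{o(K)}$ would then give a subexponential algorithm for 3-SAT. ∎

**The boundary case $\Delta=K$.** Take $L=1$ and keep only the empty and Boolean constraints. Then $\Delta=K=2$, and (11) has the two solutions $a_1=1/2$ and $a_1=3/2$. Its Jacobian is nonsingular at both. By the implicit function theorem, both persist under small changes of $\theta$, so identifiability fails on an open set.
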